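\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sm}{\setminus}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[A row operation and holey Aztec rectangles]
{A row operation and the perfect matchings of holey Aztec rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Krattenthaler's formulas for the
number of perfect matchings of an Aztec rectangle with holes on an
arbitrary horizontal line. The Schur functions and the lattice path
bijection of the original proof are replaced by adding some rows of a
determinant to others. The same determinant gives the underlying Schur
function identities, and the product formulas for arithmetic and geometric
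progressions.
\end{abstract}

\maketitle

\section{Introduction}

Arrange vertices in horizontal rows $0,1,\dots,2M$, counted from the
bottom. Label the vertices of each even row by $[N]=\{1,\dots,N\}$ and
those of each odd row by $[N+1]$, from left to right, and join vertex $a$
of an even row to vertices $a$ and $a+1$ of the neighbouring rows. The
result is the $M\times N$ \emph{Aztec rectangle}. Its two colour classes,
the even and the odd rows, differ in size by $|N-M|$. We are interested in
the perfect matchings of the \emph{holey} rectangle in which this surplus
has been deleted from a single row, as in Figure~1. By symmetry we may take
this to be row $M-d$, where $d\ge0$ is its distance from the central row.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.45]
\foreach \x in {1,3,5,7,9}{
  \foreach \y in {0,4}{\draw (\x-1,\y+1)--(\x,\y)--(\x+1,\y+1);}
  \foreach \y in {4,6}{\draw (\x-1,\y-1)--(\x,\y)--(\x+1,\y-1);}
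  \foreach \y in {0,4,6}{\fill (\x,\y) circle (5pt);}}
\foreach \x in {1,3,7}{
  \draw (\x-1,1)--(\x+1,3); \draw (\x-1,3)--(\x+1,1);
  \fill (\x,2) circle (5pt);}
\foreach \x in {5,9}{\draw (\x,2) circle (5pt);}
\foreach \x in {0,2,4,6,8,10}{
  \foreach \y in {1,3,5}{\fill (\x,\y) circle (5pt);}}
\foreach \y in {0,...,6}{\node at (-2,\y) {\scriptsize row \y};}
\end{tikzpicture}
\caption{A $3\times5$ Aztec rectangle with $d=1$. Vertices $1,2,4$ of
row~$2$ are kept.}
\end{figure}

For $d=0$ and even $M$, Ciucu \cite[Theorem~4.1]{Ci} found a product
formula. An instance of $d=1$ is Problem~10 on Propp's list \cite{Pr}; it
was solved independently by Helfgott and Gessel \cite{HG} and by
Krattenthaler \cite{Kr}. The main result of the latter paper
\cite[Theorems~11 and~12]{Kr} covers every $d$, and expresses the number of
perfect matchings as a $\fl{d/2}$-fold sum. Byun, Ciucu and Lee
\cite[Section~7]{BCL} have since reproved some of the formulas of
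\cite{Kr} from a factorization theorem for nearly symmetric graphs.

Our purpose is to prove the general result (Theorems~6 and~7 below) using
only elementary properties of determinants. Like
\cite[Remark~4.3]{Ci}, \cite{HG} and \cite{Kr}, we cut the rectangle along
the row with the holes. This produces a sum of products of two Vandermonde
determinants, and the heart of the matter is to reduce it to a
$\fl{d/2}$-fold sum. In \cite{Kr} the sum is lifted to Schur functions,
these are interpreted by nonintersecting lattice paths, and the reduction
is achieved by extending a recolouring bijection of Fulmek \cite{Fu}. We
observe instead that the sum is the Laplace expansion of one determinant,
and that the reduced sum is the Laplace expansion of the same determinant
after a row operation (Theorem~2). The argument is the same for all $d$.

For small $d$ there are several precedents. The closest is an unpublished
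proof of the case $d=0$ by Tesler, which also uses a Laplace expansion. We
know of it only from \cite[Section~1]{Kr}, where it is set aside as
apparently unsuited to generalization; our argument may well specialize to
his. For $d=0$, Theorem~2 also follows from an identity of Sylvester, see
\cite[Theorem~2]{PS} and \cite{HG}. For Vandermonde determinants and
$d\le1$ it appears in random matrix theory \cite[Lemma~4.1]{FR}.

In Section~2 we count the matchings of the two pieces left by the cut.
These numbers are known, and are quoted in \cite{Kr}, but we include a
short proof. Section~3 contains the determinant identity, and Section~4 the
enumeration. The proof of the main result consists of Lemma~1, Theorem~2,
Corollary~3 and the cut. Corollaries~4 and~5 are not needed for it. They
recover the Schur function identities and the closed forms of \cite{Kr},
the latter without the multiple hypergeometric summations used there.

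\section{An auxiliary lemma}

For a set $A=\{a_1<\dots<a_k\}$ of real numbers let
$\Delta(A)=\prod_{i<j}(a_j-a_i)$, and put
$H(k)=\Delta([k])=\prod_{i=1}^k(i-1)!$. Empty products and empty
determinants equal~$1$.

Fix $N$. For a set $X$ of vertices of row $r$, let $f_r(X)$ be the number
of perfect matchings of the subgraph induced by $X$ and rows
$0,\dots,r-1$. Comparing the colour classes, we see that $f_{2k}(X)=0$
unless $|X|=k$, and $f_{2k-1}(X)=0$ unless $|X|=N+1-k$.

The remaining values go back to Mills, Robbins and Rumsey
\cite[Theorem~2]{MRR} and to Elkies, Kuperberg, Larsen and Propp
\cite{EKLP}. Our proof is the induction of \cite[Lemmas~2 and~3]{HG},
shortened by using binomial coefficients in place of power sums and by
advancing one row at a time (a familiar device, see e.g.\ \cite{BK}).

\begin{lemma}
For $k$-element sets $A\subseteq[N]$ and $B\subseteq[N+1]$,
\begin{align}
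f_{2k}(A)&=2^{\binom{k+1}2}\,\Delta(A)/H(k) &&(k\ge0),\label{even}\\
f_{2k-1}([N+1]\sm B)&=2^{\binom k2}\,\Delta(B)/H(k) &&(k\ge1).\label{odd}
\end{align}
\end{lemma}

\begin{proof}
If $p_i$ is a polynomial of degree $i$ with leading coefficient $1/i!$,
for instance $p_i(x)=\binom xi$, then Vandermonde's formula gives
\begin{equation}\label{V}
\det_{0\le i<k,\ 1\le j\le k}\bigl(p_i(x_j)\bigr)
=\frac1{H(k)}\prod_{i<j}(x_j-x_i)=:V(x_1,\dots,x_k).
\end{equation}
We use induction on the row, starting from $f_0(\emptyset)=1$.

\emph{From row $2k-1$ to row $2k$.} Each $a_j\in A$ must choose a partner
$b_j\in\{a_j,a_j+1\}$ in row $2k-1$. Then $b_1\le\dots\le b_k$. The choices
in which two partners coincide are forbidden, but for these
$V(b_1,\dots,b_k)=0$. So, by \eqref{odd} and linearity in each column,
\[
2^{-\binom k2}f_{2k}(A)=\sum_{b_j\in\{a_j,a_j+1\}}V(b_1,\dots,b_k)
=\det\left(\binom{a_j}i+\binom{a_j+1}i\right).
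\]
By \eqref{V} this is $2^kV(a_1,\dots,a_k)$, which proves \eqref{even}.

\emph{From row $2k$ to row $2k+1$.} Let $B=\{b_1<\dots<b_{k+1}\}$. In a
matching counted by $f_{2k+1}([N+1]\sm B)$, let $A$ be the set of the $k$
vertices of row $2k$ that are matched downwards. Rows $2k$ and $2k+1$ form
a zigzag path, and what remains of it after deleting $A$ and $B$ must be
perfectly matched. This is possible, and then in only one way, exactly when
every remaining piece has an even number of vertices, that is, when
$b_1\le a_1<b_2\le\dots\le a_k<b_{k+1}$. So, by \eqref{even}, linearity in
each column and Pascal's rule,
\begin{align*}
2^{-\binom{k+1}2}f_{2k+1}([N+1]\sm B)
&=\sum_{b_j\le a_j<b_{j+1}}V(a_1,\dots,a_k)\\
&=\det\left(\binom{b_{j+1}}{i+1}-\binom{b_j}{i+1}\right)
=V(b_1,\dots,b_{k+1}).
\end{align*}
For the last equality, take differences of consecutive columns in the
$(k+1)\times(k+1)$ matrix $\bigl(\binom{b_j}i\bigr)$; its top row becomes
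$(1,0,\dots,0)$. This proves \eqref{odd} for $k+1$.
\end{proof}

\section{A determinant identity}

Given a finite set $T=\{t_1<t_2<\cdots\}$ of real numbers, we write
$O=\{t_1,t_3,\dots\}$ and $E=\{t_2,t_4,\dots\}$. In the results of this
section, $|T|=2m+d$ with integers $m,d\ge0$.

\begin{theorem}
Let $U=(u_{ij})$ be an $(m+d)\times(2m+d)$ matrix over a commutative ring,
with column $j$ labelled by $t_j$. Let $U(A)$ denote the minor formed by
the first $|A|$ rows and the columns with labels in $A$. Then
\begin{equation}\label{key}
\sum_{A\subseteq T,\ |A|=m}U(A)\,U(T\sm A)
=2^m\sum_{A\subseteq E,\ |A|=m}U(A)\,U(T\sm A).
\end{equation}
\end{theorem}

\begin{proof}
For any $w_1,\dots,w_{2m+d}$, Laplace expansion along the first $m$ rows
gives
\begin{equation}\label{laplace}
\det\begin{pmatrix}
\bigl((-1)^jw_ju_{ij}\bigr)_{1\le i\le m}\\[3pt]
(u_{ij})_{1\le i\le m+d}
\end{pmatrix}
=(-1)^{\binom{m+1}2}\sum_{\substack{A\subseteq T\\|A|=m}}
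U(A)\,U(T\sm A)\prod_{t_j\in A}w_j,
\end{equation}
because the factors $(-1)^j$ cancel the column signs of the expansion.
Start with all $w_j=1$, and add row $m+i$ to row $i$ for $i=1,\dots,m$. The
determinant does not change, while $w_j$ becomes $1+(-1)^j$, which is $2$
for even $j$ and $0$ for odd $j$.
\end{proof}

The $\fl{d/2}$-fold sum of \cite{Kr}, together with the two products in
front of it, is
\begin{equation}\label{R}
R_d(T)=\Delta(E)\,\Delta(O)
\sum_{\substack{K\subseteq E\\|K|=\fl{d/2}}}\Delta(K)^2
\prod_{x\in K}\frac{\prod_{y\in O}|x-y|}{\prod_{y\in E\sm\{x\}}|x-y|}.
\end{equation}
(There, $K$ is written as $\{t_{2k_1},\dots,t_{2k_{\fl{d/2}}}\}$.) This
definition makes sense for every finite $T$. To recognize it in
\eqref{key}, we use that for finite sets $X\subseteq Y$
\begin{equation}\label{compl}
\Delta(Y\sm X)=
\frac{\Delta(Y)\,\Delta(X)}{\prod_{x\in X}\prod_{y\in Y\sm\{x\}}|x-y|}.
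\end{equation}
Indeed, a pair of elements of $Y$ occurs in the denominator as often as it
has members in $X$.

\begin{corollary}
We have
\begin{equation}\label{vand}
\sum_{A\subseteq T,\ |A|=m}\Delta(A)\,\Delta(T\sm A)=2^mR_d(T).
\end{equation}
\end{corollary}

\begin{proof}
Take $u_{ij}=t_j^{i-1}$, so that $U(A)=\Delta(A)$. On the right of
\eqref{key} put $A=E\sm K$. Then $|K|=\fl{d/2}$ and $T\sm A=O\cup K$. Now
apply \eqref{compl} to $\Delta(E\sm K)$, and use
$\Delta(O\cup K)=\Delta(O)\Delta(K)\prod_{x\in K}\prod_{y\in O}|x-y|$.
\end{proof}

This is all that the main result requires. We record two further
consequences. The first is \cite[Theorem~5]{Kr}, which contains
\cite[Theorems~3 and~4]{Kr}. For a set $A=\{a_1<\dots<a_k\}$ of positive
integers let $\lambda(A)=(a_k-k+1,\dots,a_2-1,a_1)$, and let
$X_n=(x_1,\dots,x_n)$.

\begin{corollary}
If $T$ consists of positive integers, then the Schur functions satisfy
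\[
\sum_{\substack{A\subseteq T\\|A|=m}}
s_{\lambda(A)}(X_n)\,s_{\lambda(T\sm A)}(X_{n+d})
=2^m\sum_{\substack{A\subseteq E\\|A|=m}}
s_{\lambda(A)}(X_n)\,s_{\lambda(T\sm A)}(X_{n+d}).
\]
\end{corollary}

\begin{proof}
The Jacobi--Trudi identity \cite[I, (3.4)]{Ma} states that
$s_{\lambda(A)}=\det_{1\le i,j\le k}(h_{a_j-i+1})$, where
$\sum_r h_r(X_n)z^r=\prod_{i=1}^n(1-x_iz)^{-1}$. Writing
$\prod_{l=1}^d(1-x_{n+l}z)=1+\sum_{l=1}^dc_lz^l$, we have
\[
h_r(X_n)=h_r(X_{n+d})+\sum_{l=1}^dc_l\,h_{r-l}(X_{n+d}).
\]
Take the $(m+d)\times(2m+d)$ matrix $(h_{t_j-i+1}(X_{n+d}))$ and, for
$i=1,\dots,m$ in turn, add $\sum_lc_l\cdot(\text{row }i+l)$ to row $i$.
This preserves the maximal minors, and replaces $X_{n+d}$ by $X_n$ in the
first $m$ rows. Apply Theorem~2 to the resulting matrix.
\end{proof}

The second consequence is the evaluation of $R_d(T)$ for progressions.

\begin{corollary}
Let $e=\binom m2+\binom{m+d}2$, and let $C$, $D\ne0$ and $q>1$ be real. Put
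$Q_k=\{1,q,\dots,q^{k-1}\}$. If $T=\{C+Dq^j:0\le j<2m+d\}$, then
\begin{equation}\label{geom}
2^mR_d(T)=|D|^e\,\Delta(Q_m)\,\Delta(Q_{m+d})
\prod_{x\in Q_m}\prod_{y\in Q_{m+d}}(x+y).
\end{equation}
If $T=\{C+Dj:0\le j<2m+d\}$, then
\begin{equation}\label{arith}
2^mR_d(T)=2^{m(m+d)}\,|D|^e\,H(m)\,H(m+d).
\end{equation}
\end{corollary}

\begin{proof}
The map $t\mapsto C+Dt$ multiplies the left side of \eqref{vand} by
$|D|^e$, so we may assume $C=0$ and $D=1$. For $t_j=q^{j-1}$,
$u_{ij}=t_j^{i-1}$ and $w_j=1$, the determinant in \eqref{laplace} is, up
to sign, the Vandermonde determinant of the numbers
$-1,-q,\dots,-q^{m-1},1,q,\dots,q^{m+d-1}$. Taking absolute values and
using \eqref{vand} gives \eqref{geom}. To get \eqref{arith}, put
$D=-C=1/(q-1)$ in \eqref{geom} and let $q\to1$.
\end{proof}

\section{The enumeration theorems}

There are two cases, according to the parity of the row that carries the
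holes. In both, $m$ and $N$ are positive integers, $d$ is a nonnegative
integer, and $R_d(T)$ is given by \eqref{R}.

\begin{theorem}[{\cite[Theorem~11]{Kr}}]
Suppose that $M=2m+d\le N$, and let $T\subseteq[N]$ have $2m+d$ elements.
Delete from row $M-d$ of the $M\times N$ Aztec rectangle the vertices
outside $T$. The remaining graph has exactly
\begin{equation}\label{main1}
\frac{2^{m^2+(d+2)m+\binom{d+1}2}}{H(m)\,H(m+d)}\,R_d(T)
\end{equation}
perfect matchings.
\end{theorem}

\begin{theorem}[{\cite[Theorem~12]{Kr}}]
Suppose that $M=2m+d-1\ge N$, and let $T\subseteq[N+1]$ have $2N-2m-d+2$
elements. Delete from row $M-d$ of the $M\times N$ Aztec rectangle the
vertices outside $T$. The remaining graph has exactly
\begin{equation}\label{main2}
2^{m^2+(d-2)m+\binom{d-1}2+N}\,
\frac{\prod_{i=m+1}^{N+1}(i-1)!\ \prod_{i=m+d+1}^{N+1}(i-1)!}
{\prod_{t\in T}(t-1)!\,(N+1-t)!}\,R_d(T)
\end{equation}
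perfect matchings, where $\binom{d-1}2=(d-1)(d-2)/2$.
\end{theorem}

\begin{proof}[Proof of Theorems 6 and 7]
Each vertex of $T$ is matched either downwards or upwards. Once this is
decided, the parts below and above row $M-d$ are matched independently.
Turning the upper part upside down, we find that the number of perfect
matchings is
\begin{equation}\label{cut}
\sum_{A\sqcup B=T}f_{M-d}(A)\,f_{M+d}(B).
\end{equation}

In Theorem~6 we have $M-d=2m$ and $M+d=2(m+d)$. By \eqref{even}, the sum
\eqref{cut} equals
\[
\frac{2^{\binom{m+1}2+\binom{m+d+1}2}}{H(m)\,H(m+d)}
\sum_{A\subseteq T,\ |A|=m}\Delta(A)\,\Delta(T\sm A).
\]
By Corollary~3 this is \eqref{main1}, since
$\binom{m+1}2+\binom{m+d+1}2+m=m^2+(d+2)m+\binom{d+1}2$.

In Theorem~7 we have $M-d=2m-1$ and $M+d=2(m+d)-1$. Put $p=N+1-m-d$. Then
$|T|=2p+d$, and only the terms with $|B|=p$ contribute to \eqref{cut}. If
$p<0$ there are none, and $R_d(T)=0$ as well, because
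$|E|=p+\fl{d/2}<\fl{d/2}$. Let $p\ge0$. For $Y=[N+1]$, formula
\eqref{compl} reads
\[
\Delta([N+1]\sm X)=
\frac{H(N+1)\,\Delta(X)}{\prod_{t\in X}(t-1)!\,(N+1-t)!}.
\]
Hence, by \eqref{odd}, the sum \eqref{cut} equals
\[
\frac{2^{\binom m2+\binom{m+d}2}\,H(N+1)^2}
{H(m)\,H(m+d)\prod_{t\in T}(t-1)!\,(N+1-t)!}
\sum_{B\subseteq T,\ |B|=p}\Delta(B)\,\Delta(T\sm B).
\]
By Corollary~3, with $p$ in place of $m$, this is \eqref{main2}, since
$\binom m2+\binom{m+d}2+p=m^2+(d-2)m+\binom{d-1}2+N$.
\end{proof}

For $d\le1$ we have $R_d(T)=\Delta(E)\Delta(O)$, and we obtain the product
formulas \cite[Theorems~7--10]{Kr}. They include Ciucu's theorem and, for
$d=1$ and $N=2m+2$ in Theorem~6, the answer to Propp's problem. For
example, the graph of Figure~1 has $2^5(4-1)=96$ perfect matchings.

If $T$ is an arithmetic or a shifted geometric progression, Corollary~5
turns \eqref{main1} into a product, and likewise \eqref{main2} (with $p\ge0$
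in place of $m$). For instance, an arithmetic progression of difference
$D>0$ in Theorem~6 gives
\[
2^{\binom{2m+d+1}2}\,D^{\binom m2+\binom{m+d}2}
\]
perfect matchings. These four products are
\cite[Theorems~13--16]{Kr}.\footnote{A reader comparing with the 1997
preprint should allow for a few misprints there. In (3.4), $2k_i$ stands for
$t_{2k_i}$. Theorems~14 and~16 should assume $2m+d-1\ge N$. In (4.8), $Di$
should be $D(i-1)$. In the exponents of $q$ in (4.9) and (4.10), $2d+1$
should be $2d-5$.}

\end{document}
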